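\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Special termination for crepant flips]
{Special termination for flips which are crepant for a log canonical pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ddiv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a log canonical Calabi--Yau pair over a base, and let $(X,B)$ be any kawamata log terminal pair on the same variety. We prove, in every dimension, that an arbitrary $(K_X+B)$-minimal model program has only a bounded number of steps whose exceptional locus contains a log canonical center of the transform of $(X,\Delta)$. We assume no scaling, no bigness, and no termination in lower dimensions. This is a partial result: the termination of flips itself is not proved.
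\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The subject of this paper is the termination of flips when the extremal rays are chosen freely.

The minimal model program with scaling was established for kawamata log terminal (klt) pairs with big boundary in \cite{bchm}. Fujino \cite{fujino-analytic} carried it over to projective morphisms of complex analytic spaces. Proofs of the existence of minimal models and of abundance for projective pairs have since been announced in \cite{oai-models} and \cite{oai-abundance}. It is still unknown whether every sequence of flips is finite. In arbitrary dimension, the strongest result known to us is the following theorem of Hashizume, which builds on \cite{hqz}.

\begin{thm}[{\cite[Theorem 1.1]{hashizume}}]\label{thm-hashizume}
Let $(X,B)$ be a projective klt pair for which $B$ or $K_X+B$ is big. Then the lengths of all $(K_X+B)$-minimal model programs have a common upper bound.
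\end{thm}

For dimensions four and five, see \cite{oai-fourfolds}, \cite{tran}, and the references given there. Shokurov \cite{shokurov} reduced termination to two conjectures on minimal log discrepancies. A proof of lower semicontinuity has been announced in \cite{landi}, while the ascending chain condition (ACC) remains open.

Without bigness, the usual tool is special termination (see \cite{fujino-special}). Its first step shows that, in a sequence of flips of a log canonical (lc) pair $(X,\Delta)$, only finitely many flipping loci contain an lc center. This is easy because each such flip destroys an lc center. The argument fails when the flips are $(K_X+\Delta)$-trivial and are negative only for another klt pair $(X,B)$. In that case all lc places survive, and their centers are merely rearranged. Their log discrepancies with respect to $(X,B)$ do increase, but there is no evident bound on the denominators.

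\begin{ex}\label{ex-quotient}
Let $r\geq 3$ be odd. Let $X$ be the terminal quotient singularity $\frac1r(1,-1,1)$ and let $\Delta$ be its toric boundary. For $1\leq k\leq r-1$, the vector $\frac1r(k,r-k,k)$ defines an lc place of $(X,\Delta)$ over the origin. Its log discrepancy with respect to $(X,0)$ is $1+k/r$. As $r$ varies, these numbers are dense in $[1,2]$. On the other hand, the vector $(1,1,1)$ defines an lc place of log discrepancy $3$ for every $r$.
\end{ex}

The last divisor in Example \ref{ex-quotient} comes from the index one cover. We will find a divisor of this kind over every lc center, and use it in place of a divisor computing the minimal log discrepancy. This leads to:

\begin{thm}[Main theorem]\label{thm-main}
Let $\pi\colon X\to Y$ be a projective morphism of normal quasi-projective varieties. Let $(X,B)$ be a $\mathbb Q$-factorial klt pair, and let $(X,\Delta)$ be an lc pair with $K_X+\Delta\sim_{\mathbb R,Y}0$. Then there is an integer $N$ with the following property. Let
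\[
X=X_0\dashrightarrow X_1\dashrightarrow X_2\dashrightarrow\cdots
\]
be any $(K_X+B)$-minimal model program over $Y$, finite or infinite, with extremal contractions $\varphi_i\colon X_i\to Z_i$. Let $\Delta_i$ be the transform of $\Delta$ on $X_i$. Then $\Exc(\varphi_i)$ contains an lc center of $(X_i,\Delta_i)$ for at most $N$ indices $i$.
\end{thm}

No relation between $B$ and $\Delta$ is required.

\begin{rem}[What is not proved]\label{rem-limits}
Our goal was the termination of flips in all dimensions, and we fall short of it. Theorem \ref{thm-main} does not control the flips whose exceptional loci contain no lc center, and it is empty when $(X,\Delta)$ is klt. Its proof uses a theorem from the preprint \cite{oai-cartier}, stated as Theorem \ref{thm-cartier} below. That theorem is algebraic, so we do not treat the analytic setting of \cite{fujino-analytic}. None of the other recent preprints mentioned above is used.
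\end{rem}

\begin{say}[Motivation]
The crepant situation occurs in two familiar settings.

Suppose first that $-(K_X+B)\sim_{\mathbb R}D\geq 0$. A $(K_X+B)$-flip is negative for $K_X+B+tD$ when $t<1$, so ordinary special termination is relevant at thresholds below $1$. If $(X,B+D)$ is lc, then no such threshold exists, and at $t=1$ every flip is crepant.

Suppose next that $X\to Y$ is a degeneration of Calabi--Yau varieties. This is the motivating example of \cite{fujino-analytic}, where a minimal model is reached by scaling. Once it is reached, all further flops are crepant for the pair formed by the total space and the special fiber (see Corollary \ref{cor-degeneration}).
\end{say}

\begin{say}[Background]
Counting divisors whose log discrepancies move through a finite set is the idea of Shokurov's difficulty. Alexeev--Hacon--Kawamata \cite{ahk} developed it for fourfolds with effective anti-log canonical divisor. Birkar \cite{birkar} brought the ACC for lc thresholds into the termination problem. In \cite{hqz} and \cite{hashizume}, discreteness comes from a bound on all Cartier indices along the program, and this is where bigness enters. Here we do not bound any Cartier index.
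\end{say}

\subsection{Main results}

The precise statement needs neither a base nor $\mathbb Q$-factoriality, and it allows arbitrary flops between the flips. We write $A(E;X,B)$ for the log discrepancy of a prime divisor $E$ over $X$.

\begin{defn}\label{def-step}
A \emph{triple} $(X,B,\Delta)$ consists of a klt pair $(X,B)$ and an lc pair $(X,\Delta)$. A \emph{step} starting from it is a diagram
\[
X\xrightarrow{\ \varphi\ }Z\xleftarrow{\ \varphi'\ }X'
\]
of projective birational morphisms of normal varieties such that
\begin{itemize}
\item[(i)] the induced map $\phi\colon X\dashrightarrow X'$ extracts no divisor,
\item[(ii)] $K_{X'}+B'$ and $K_{X'}+\Delta'$ are $\mathbb R$-Cartier, where $B':=\phi_*B$ and $\Delta':=\phi_*\Delta$, and
\item[(iii)] $-(K_X+B)$ and $-(K_X+\Delta)$ are $\varphi$-nef, and $K_{X'}+B'$ is $\varphi'$-nef.
\end{itemize}
The step is \emph{negative} if $-(K_X+B)$ is $\varphi$-ample. It is \emph{special} if it is negative and $\Exc(\varphi)$ contains an lc center of $(X,\Delta)$.
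\end{defn}

By Lemma \ref{lem-monotone}, $(X',B',\Delta')$ is again a triple, so steps can be composed.

Take a common log resolution $f\colon W\to X$ of $(X,B)$ and $(X,\Delta)$, and write $K_W+\Delta_W=f^*(K_X+\Delta)$. Let $s(X,B,\Delta)$ be the least possible number of strata of $\Delta_W^{=1}$, that is, of cells of its dual complex.

In the next two theorems we fix positive integers $n$ and $m$, a real number $0<\varepsilon\leq 1$, and a finite set $I\subset(0,1)$. A triple is \emph{of type $(n,m,\varepsilon,I)$} if $\dim X=n$, the divisor $m\Delta$ is integral, $(X,B)$ is $\varepsilon$-lc, and the nonzero coefficients of $B$ lie in $I$.

\begin{theorema}[Number of special steps]\label{thm-a}
There is a constant $M=M(n,m,\varepsilon,I)$ such that every sequence of steps starting from a triple $(X,B,\Delta)$ of type $(n,m,\varepsilon,I)$ contains at most $M\cdot s(X,B,\Delta)$ special steps.
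\end{theorema}

\begin{theorema}[A finite set of log discrepancies]\label{thm-b}
There is a finite set $\Lambda=\Lambda(n,m,\varepsilon,I)\subset\mathbb R_{>0}$ with the following property. Let $(X,B,\Delta)$ be a triple of type $(n,m,\varepsilon,I)$ and let $S$ be an lc center of $(X,\Delta)$. Then some lc place $E$ of $(X,\Delta)$ has center $S$ and satisfies $A(E;X,B)\in\Lambda$.
\end{theorema}

\subsection{How to prove the main results}

The argument has three parts.
\begin{itemize}
\item If $K_X$ and $m\Delta$ are Cartier, then every lc center carries an lc place of bounded log discrepancy (Lemma \ref{lem-bounded}).
\item Applying this on an index one cover, whose degree is uncontrolled, gives Theorem \ref{thm-b}.
\item Each special step moves one of finitely many lc places past an element of $\Lambda$. This gives Theorem \ref{thm-a}.
\end{itemize}

\subsection{Some other results}

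In Shokurov's approach, the ACC conjecture serves to exclude infinite increasing sequences of log discrepancies. For lc places of a Calabi--Yau pair we can exclude them without it.

\begin{cor}[Stabilization on lc places]\label{cor-stable}
In Theorem \ref{thm-main}, let $B_i$ be the transform of $B$ on $X_i$. Let $\alpha_i$ be the function $E\mapsto A(E;X_i,B_i)$ on the set of all lc places of $(X,\Delta)$. Then $\alpha_i\neq\alpha_{i+1}$ for at most $N$ indices $i$.
\end{cor}

\begin{cor}[Calabi--Yau degenerations]\label{cor-degeneration}
Let $\pi\colon X\to Y$ be a projective surjective morphism from a $\mathbb Q$-factorial klt variety onto a smooth curve, with $K_X\sim_{\mathbb Q,Y}0$. Let $y\in Y$ be a point such that $(X,\pi^*y)$ is lc, and let $D$ be any effective $\mathbb R$-divisor on $X$. Consider a sequence of flops over $Y$, each negative for the transform of $D$. Then the number of flopping loci which contain an lc center of the transform of $(X,\pi^*y)$ is bounded independently of the sequence.
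\end{cor}

Section \ref{sec2} fixes the notation and states the two external theorems on which we rely. Section \ref{sec3} deals with the Gorenstein case. We prove Theorem \ref{thm-b} in Section \ref{sec4} and the remaining statements in Section \ref{sec5}.

We work over $\mathbb C$, and all varieties are normal and quasi-projective. The set of nonnegative integers is written $\mathbb N$.

\section{Preliminaries}\label{sec2}

We follow \cite{kollar-mori}, except that we use log discrepancies throughout.

\begin{defn}
A \emph{pair} $(X,B)$ consists of a variety $X$ and an effective $\mathbb R$-divisor $B$ such that $K_X+B$ is $\mathbb R$-Cartier. We put $A(E;X,B):=a(E,X,B)+1$, and we use the same notation when $B$ is not effective. The pair is \emph{$\varepsilon$-lc} if $A(E;X,B)\geq\varepsilon$ for every prime divisor $E$ over $X$, exceptional or not. An \emph{lc place} of an lc pair is a divisor of log discrepancy zero, and an \emph{lc center} is the center of an lc place. Divisors which define the same valuation are identified.
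\end{defn}

\begin{say}[Simple normal crossing divisors]\label{say-snc}
Let $\Sigma=\sum_jE_j$ be a simple normal crossing divisor on a smooth variety $W$. A \emph{stratum} of $\Sigma$ is an irreducible component $T$ of $\bigcap_{j\in J}E_j$ for some nonempty $J$. For a prime divisor $E$ over $W$, the number $A(E;W,\Sigma)$ is a nonnegative integer. It vanishes exactly when $E$ is \emph{toroidal}. This means that $\ord_E$ is the monomial valuation at the generic point of a stratum $T$, with coprime positive integer weights $w_j=\ord_E E_j$ for $j\in J$ (see, for example, \cite{jonsson-mustata}).

If $\Theta=\sum_j(1-a_j)E_j$, then
\begin{equation}\label{eq-snc}
A(E;W,\Theta)=A(E;W,\Sigma)+\sum_ja_j\ord_EE_j.
\end{equation}
This formula has two consequences.
\begin{itemize}
\item[(1)] If $0\leq\varepsilon\leq1$ and $a_j\geq\varepsilon$ for all $j$, then $A(E;W,\Theta)\geq\varepsilon$ for all $E$.
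\item[(2)] If $a_j\geq0$ for all $j$, then the divisors with $A(E;W,\Theta)=0$ are the toroidal divisors over the strata of $\Theta^{=1}$.
\end{itemize}
In particular, an lc pair has only finitely many lc centers.
\end{say}

\begin{lem}\label{lem-count}
Let $(X,B,\Delta)$ be a triple of type $(n,m,\varepsilon,I)$ and let $C\geq1$. Then $(X,\Delta)$ has at most $(C/\varepsilon)^n\,s(X,B,\Delta)$ lc places $E$ with $A(E;X,B)\leq C$.
\end{lem}

\begin{proof}
Take a log resolution $W$ which computes $s(X,B,\Delta)$. By \ref{say-snc} (2), an lc place $E$ is determined by a stratum of $\Delta_W^{=1}$ and at most $n$ positive integers $w_j$. Formula \eqref{eq-snc}, applied to the crepant pull-back of $B$, gives
\[
A(E;X,B)=\sum_jw_jA(E_j;X,B)\geq\varepsilon\sum_jw_j.
\]
Hence $A(E;X,B)\leq C$ forces $w_j\leq C/\varepsilon$ for every $j$.
\end{proof}

The next lemma is standard (compare \cite[Lemma 3.38]{kollar-mori}). We include its proof because our steps are more general than flips.

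\begin{lem}\label{lem-monotone}
Consider a step as in Definition \ref{def-step}. For every prime divisor $E$ over $X$,
\[
A(E;X,B)\leq A(E;X',B')\quad\text{and}\quad A(E;X,\Delta)\leq A(E;X',\Delta').
\]
The second inequality is an equality if $K_X+\Delta$ is numerically trivial over $Z$. If the step is negative, then the first inequality is strict exactly when the center of $E$ on $X$ lies in $\Exc(\varphi)$.
\end{lem}

\begin{proof}
Take a common resolution $p\colon W\to X$, $q\colon W\to X'$ on which $E$ is a divisor, and put $g:=\varphi\circ p$. The divisor
\[
F:=p^*(K_X+B)-q^*(K_{X'}+B')
\]
is $q$-exceptional by (i), and $-F$ is $q$-nef by (iii). So $F\geq0$ by the negativity lemma. The coefficient of $E$ in $F$ is $A(E;X',B')-A(E;X,B)$, which gives the first inequality. The same reasoning applies to $\Delta$. If $K_X+\Delta$ is numerically trivial over $Z$, then the negativity lemma applies with both signs and gives equality.

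Assume that the step is negative, and let $z\in\varphi(\Exc(\varphi))$. By Zariski's main theorem, $\varphi^{-1}(z)$ contains a curve. Choose a curve $\Gamma\subset W$ mapping onto it. Then $F\cdot\Gamma<0$, so $\Supp F$ meets $g^{-1}(z)$. Since $-F$ is $g$-nef, $\Supp F$ contains all of $g^{-1}(z)$ (see \cite[Lemma 3.39]{kollar-mori}). Therefore $E\subset\Supp F$ whenever $p(E)\subset\Exc(\varphi)$.

Finally, over $Z\setminus\varphi(\Exc(\varphi))$, the map $\varphi$ is an isomorphism and $\varphi'$ is small by (i). Hence $F$ vanishes over this open set, which meets $g(E)$ if $p(E)\not\subset\Exc(\varphi)$.
\end{proof}

We need two deep results. The first is a special case of the ACC for lc thresholds.

\begin{thm}[{\cite[Theorem 1.1]{hmx}}]\label{thm-acc}
Fix a positive integer $n$ and a real number $c>0$. Let $(V,cH)$ range over the lc pairs of dimension at most $n$ in which $H$ is an effective Cartier divisor, and let $D$ range over the nonzero effective Cartier divisors on $V$. Then the set of thresholds $\lct(V,cH;D)$ satisfies the ACC.
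\end{thm}

The second is the Cartier divisor conjecture of Birkar and Shokurov. It is proved in \cite{oai-cartier} for $\varepsilon$-lc Fano type contractions with nef anti-log canonical divisor and positive-dimensional base. We use it only for the identity morphism.

\begin{thm}[{\cite{oai-cartier}}]\label{thm-cartier}
Fix a positive integer $n$ and a rational number $\varepsilon>0$. There is a real number $c=c(n,\varepsilon)>0$ with the following property. Let $(V,\Theta)$ be an $\varepsilon$-lc pair such that $1\leq\dim V\leq n$ and $\Theta$ is a $\mathbb Q$-divisor. Let $x\in V$ be a closed point. Then, on some neighborhood of $x$, there is an effective Cartier divisor $D$ through $x$ such that $(V,\Theta+cD)$ is lc.
\end{thm}

\section{Log canonical places on Gorenstein varieties}\label{sec3}

Theorem \ref{thm-cartier} requires the pair to be $\varepsilon$-lc on a whole neighborhood of $x$, whereas we will only control the divisors centered at $x$. We pass from one condition to the other by adding a high power of the maximal ideal to the equation of the boundary. Truncations of this kind are familiar from the study of lc thresholds (see, for example, \cite{dfem}).

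\begin{lem}\label{lem-bounded}
For positive integers $n$ and $m$, there is a constant $C=C(n,m)\geq1$ with the following property. Let $V$ be a klt variety of dimension at most $n$ such that $K_V$ is Cartier. Let $(V,\Delta)$ be an lc pair such that $m\Delta$ is Cartier, and let $S$ be an lc center of it. Then some lc place $E$ of $(V,\Delta)$ has center $S$ and satisfies $A(E;V,0)\leq C$.
\end{lem}

\begin{proof}
Put $\varepsilon_0:=1/(2m)$ and let $c=c(n,\varepsilon_0)$ be as in Theorem \ref{thm-cartier}. We may assume that $c\leq1$. By Theorem \ref{thm-acc}, there is a rational number $0<\delta\leq1/2$ such that none of the thresholds considered there lies in the interval
\begin{equation}\label{eq-gap}
\left[\frac{1-\delta}{m},\frac1m\right).
\end{equation}
We will show that $C:=1/\delta$ works. Steps \ref{step1}--\ref{step3} treat the case where $S$ is a point, and Step \ref{step4} treats the general case.

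\setcounter{step}{0}
\begin{step}\label{step1}
Let $S=\{x\}$ and let $\mathfrak m$ be the ideal of $x$. After shrinking $V$, we may assume that it is affine and that $m\Delta=\ddiv(t)$ for a regular function $t$. Suppose, for a contradiction, that $A(E;V,0)>C$ for every lc place $E$ with center $x$.

Then every prime divisor $E$ with center $x$ satisfies
\begin{equation}\label{eq-eps}
A(E;V,(1-\delta)\Delta)=\delta A(E;V,0)+(1-\delta)A(E;V,\Delta)\geq\varepsilon_0.
\end{equation}
Indeed, both summands are nonnegative. If $E$ is an lc place, then the first one exceeds $1$. Otherwise $A(E;V,\Delta)\geq1/m$, because $m(K_V+\Delta)$ is Cartier, and the second one is at least $\varepsilon_0$.
\end{step}

\begin{step}\label{step2}
We claim that
\begin{equation}\label{eq-izumi}
A(E;V,(1-\delta)\Delta)\geq c\ord_E\mathfrak m
\end{equation}
for every prime divisor $E$ over $V$. If the center of $E$ is not $x$, then the right hand side is zero and the claim is clear.

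For a positive integer $l$, put $\mathfrak a_l:=(t)+\mathfrak m^l$. This ideal is cosupported at $x$. Take a log resolution $f\colon W\to V$ of $V$ and $\mathfrak a_l$, and write $\mathfrak a_l\mathcal O_W=\mathcal O_W(-F)$. Let $\Sigma$ be the union of $\Supp F$ and the exceptional divisors. Choose two general linear combinations $g_1,g_2$ of a finite set of generators of $\mathfrak a_l$, and write $f^*\ddiv(g_k)=F+G_k$. By Bertini's theorem, $\Sigma+G_1+G_2$ is a reduced simple normal crossing divisor. Put
\[
\Theta_l:=\frac{1-\delta}{2m}\bigl(\ddiv(g_1)+\ddiv(g_2)\bigr).
\]

Let us check that $(V,\Theta_l)$ is $\varepsilon_0$-lc. A component $P$ of $\Sigma$ has
\[
A(P;V,\Theta_l)=A(P;V,0)-\frac{1-\delta}{m}\ord_P\mathfrak a_l.
\]
If $f(P)=x$, then this is at least $\varepsilon_0$ by \eqref{eq-eps}, since $\ord_P\mathfrak a_l\leq\ord_Pt$. If $f(P)\neq x$, then it equals $A(P;V,0)$, which is a positive integer. A component of $G_1+G_2$ has log discrepancy $1-(1-\delta)/(2m)\geq1/2$. So $(V,\Theta_l)$ is $\varepsilon_0$-lc by \ref{say-snc} (1).

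Theorem \ref{thm-cartier} now gives an effective Cartier divisor $D_l$ through $x$ such that $(V,\Theta_l+cD_l)$ is lc near $x$. For every $E$ with center $x$, it follows that
\[
A(E;V,0)\geq\ord_E\Theta_l+c\ord_ED_l\geq\frac{1-\delta}{m}\ord_E\mathfrak a_l+c\ord_E\mathfrak m.
\]
The constant $c$ does not depend on $l$. For a fixed $E$, we have $\ord_E\mathfrak a_l=\ord_Et$ once $l$ is large. This proves \eqref{eq-izumi}.
\end{step}

\begin{step}\label{step3}
Let $H$ be the divisor of a general linear combination of generators of $\mathfrak m$. On a log resolution of $(V,\Delta)$ and $\mathfrak m$, the pull-back of $H$ is the divisor cut out by $\mathfrak m$ plus a general member of a free linear system. So \eqref{eq-izumi}, the inequality $c\leq1$, and \ref{say-snc} (1) show that $(V,(1-\delta)\Delta+cH)$ is lc.

On the other hand, $(V,\Delta+cH)$ is not lc, because $H$ contains the lc center $x$. Thus $\lct(V,cH;m\Delta)$ lies in the interval \eqref{eq-gap}. This contradicts the choice of $\delta$, and the lemma holds when $\dim S=0$.
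\end{step}

\begin{step}\label{step4}
Let $d:=\dim S>0$. We use induction on $d$. After removing the lc centers which do not contain $S$, we may assume that every lc center contains $S$. Take a log resolution $f\colon W\to V$ of $(V,\Delta)$, and write $K_W+\Delta_W=f^*(K_V+\Delta)$ and $\Delta_W^{=1}=\sum_jE_j$.

Let $V'$ be a general hyperplane section of $V$. Put $W':=f^{-1}(V')$ and $\Delta':=\Delta|_{V'}$. By Bertini's theorem and adjunction, $V'$ and $\Delta'$ satisfy the assumptions of the lemma, and the crepant pull-back of $\Delta'$ to $W'$ is $\Delta_W|_{W'}$. Its support is a simple normal crossing divisor. Each component of $E_j\cap W'$ has log discrepancy $A(E_j;V,0)$ with respect to $(V',0)$. Moreover, for every stratum $T$ of $\Delta_W^{=1}$, each component of $T\cap W'$ has an image of dimension $\dim f(T)-1$.

Let $S'$ be a component of $S\cap V'$. Some stratum of $\Delta_W^{=1}$ maps onto $S$, so $S'$ is an lc center of $(V',\Delta')$. By induction, it is the center of an lc place $E'$ with $A(E';V',0)\leq C$. By \ref{say-snc} (2), $E'$ is toroidal over a component of $T\cap W'$, for some stratum $T\subset\bigcap_{j\in J}E_j$. Let $(w_j)_{j\in J}$ be its weights.

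The lc center $f(T)$ has dimension $d$ and contains $S$, so $f(T)=S$. Let $E$ be the toroidal divisor over $T$ with the same weights. It is an lc place of $(V,\Delta)$ with center $S$, and
\[
A(E;V,0)=\sum_{j\in J}w_jA(E_j;V,0)=A(E';V',0)\leq C.
\]
\end{step}
The induction is complete.
\end{proof}

\section{Index one covers; proof of Theorem \ref{thm-b}}\label{sec4}

The cover constructed in this section may have arbitrarily large degree. What matters is its ramification index along the one divisor supplied by Lemma \ref{lem-bounded}, and the $\varepsilon$-lc condition bounds that index.

\begin{proof}[Proof of Theorem \ref{thm-b}]
Let $C=C(n,m)$ be as in Lemma \ref{lem-bounded}. Let $\Lambda$ be the set of positive numbers of the form
\begin{equation}\label{eq-lambda}
\frac1e\Bigl(k-\sum_{b\in I}k_b\,b\Bigr),
\qquad e,k,k_b\in\mathbb N,\quad 1\leq e\leq C/\varepsilon,\quad k\leq C.
\end{equation}
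Positivity forces $k_b<C/b$. Hence $\Lambda$ is a finite subset of $(0,C]$.

\setcounter{step}{0}
\begin{step}
Since $(X,B)$ is klt, $X$ has a small projective $\mathbb Q$-factorialization by \cite[Corollary 1.4.3]{bchm}. It is crepant for both pairs, and some lc center on it maps onto $S$. So we may assume that $X$ is $\mathbb Q$-factorial.

Write $B=\sum_{b\in I}bB_b$, where each $B_b$ is reduced. Let $D_1,\dots,D_u$ be the integral divisors $K_X$, $m\Delta$, and $B_b$ for $b\in I$. After shrinking $X$ around the generic point of $S$, there are a positive integer $r$ and rational functions $h_\nu$ with $rD_\nu=\ddiv(h_\nu)$ for all $\nu$. Let $\rho\colon V\to X$ be the normalization of $X$ in a field generated over $\mathbb C(X)$ by one $r$-th root of each $h_\nu$.

The order of $h_\nu$ along any prime divisor on $X$ is divisible by $r$, so $\rho$ is \'etale in codimension one. Each $\rho^*D_\nu$ is principal. In particular, $K_V=\rho^*K_X$, $m\rho^*\Delta$, and all the $\rho^*B_b$ are Cartier.
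\end{step}

\begin{step}
For a prime divisor $\widetilde E$ over $V$, the restriction of $\ord_{\widetilde E}$ to $\mathbb C(X)$ is $e\cdot\ord_E$, where $E$ is a prime divisor over $X$ and $e$ is a positive integer. Every $E$ arises in this way. By the proof of \cite[Proposition 5.20]{kollar-mori},
\begin{equation}\label{eq-cover}
A(\widetilde E;V,\rho^*\Gamma)=e\cdot A(E;X,\Gamma)\qquad\text{for }\Gamma\in\{0,B,\Delta\}.
\end{equation}
It follows that $V$ is klt, that $(V,\rho^*\Delta)$ is lc, and that some lc center $\widetilde S$ of $(V,\rho^*\Delta)$ maps onto $S$.

By Lemma \ref{lem-bounded}, there is an lc place $\widetilde E$ of $(V,\rho^*\Delta)$ with center $\widetilde S$ such that $k:=A(\widetilde E;V,0)\leq C$. The corresponding divisor $E$ is an lc place of $(X,\Delta)$ with center $S$. The numbers $k$ and $k_b:=\ord_{\widetilde E}\rho^*B_b$ lie in $\mathbb N$, because $K_V$ and $\rho^*B_b$ are Cartier. By \eqref{eq-cover},
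\[
e\,\varepsilon\leq e\cdot A(E;X,B)=k-\sum_{b\in I}k_b\,b\leq C.
\]
\end{step}
Therefore $e\leq C/\varepsilon$, and $A(E;X,B)$ has the form \eqref{eq-lambda}.
\end{proof}

\section{Proof of theorems}\label{sec5}

We keep the constant $C$ and the set $\Lambda\subset(0,C]$ of Section \ref{sec4}.

\begin{proof}[Proof of Theorem \ref{thm-a}]
Let $(X_i,B_i,\Delta_i)$ be the triples of the sequence, starting from $(X_0,B_0,\Delta_0)=(X,B,\Delta)$. Let $\varphi_i\colon X_i\to Z_i$ be the first morphism of the $i$-th step. All morphisms in the sequence are proper and birational, so the prime divisors over $X_i$ are the same for all $i$. By Lemma \ref{lem-monotone}, every triple in the sequence is of type $(n,m,\varepsilon,I)$.

Let $\mathcal P$ be the set of lc places $E$ of $(X,\Delta)$ with $A(E;X,B)\leq C$. Suppose that the $i$-th step is special. We apply Theorem \ref{thm-b} to an lc center contained in $\Exc(\varphi_i)$. This gives an lc place $E_i$ of $(X_i,\Delta_i)$, with center in $\Exc(\varphi_i)$, such that
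\[
\lambda_i:=A(E_i;X_i,B_i)\in\Lambda.
\]
By Lemma \ref{lem-monotone},
\[
0\leq A(E_i;X,\Delta)\leq A(E_i;X_i,\Delta_i)=0
\quad\text{and}\quad
A(E_i;X,B)\leq\lambda_i\leq C.
\]
Hence $E_i\in\mathcal P$.

Let $i<j$ be the indices of two special steps with $E_i=E_j$. The center of $E_i$ on $X_i$ lies in $\Exc(\varphi_i)$, so Lemma \ref{lem-monotone} gives
\[
\lambda_i<A(E_i;X_{i+1},B_{i+1})\leq A(E_i;X_j,B_j)=\lambda_j.
\]
Thus $i\mapsto(E_i,\lambda_i)$ is an injection from the set of special steps into $\mathcal P\times\Lambda$. By Lemma \ref{lem-count}, the theorem holds with $M:=(C/\varepsilon)^n\cdot\#\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first reduce to the case where $\Delta$ is a $\mathbb Q$-divisor. Write $K_X+\Delta=\sum_{\nu=1}^ur_\nu L_\nu$, where each $L_\nu$ is either principal or the pull-back of a Cartier divisor on $Y$. For $r'\in\mathbb R^u$, put
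\[
\Delta(r'):=-K_X+\sum_\nu r'_\nu L_\nu.
\]
Fix a log resolution of $X$ and of the supports of $K_X$ and of all the $L_\nu$. On it, each coefficient of the crepant pull-back of $\Delta(r')$ is an affine function of $r'$ defined over $\mathbb Q$.

Choose a rational point $r'$ close to $r=(r_\nu)$ in the smallest rational affine subspace containing $r$. The coefficients which are rational at $r$ do not change, and the others change only slightly. Hence $\Delta':=\Delta(r')$ is an effective $\mathbb Q$-divisor with $K_X+\Delta'\sim_{\mathbb Q,Y}0$. By \ref{say-snc}, the pair $(X,\Delta')$ is lc and has the same lc places as $(X,\Delta)$.

On every $X_i$, both $K_{X_i}+\Delta_i$ and $K_{X_i}+\Delta'_i$ are $\mathbb R$-linearly trivial over $Y$. So each flip and each divisorial contraction of the program is a negative step in the sense of Definition \ref{def-step}, for $\Delta$ as well as for $\Delta'$. By Lemma \ref{lem-monotone}, it is crepant for both. Therefore $(X_i,\Delta_i)$ and $(X_i,\Delta'_i)$ have the same lc centers, and we may replace $\Delta$ with $\Delta'$.

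Now $(X,B,\Delta)$ is a triple of some type $(n,m,\varepsilon,I)$, which does not depend on the program. By Theorem \ref{thm-a}, any integer $N\geq M\cdot s(X,B,\Delta)$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-stable}]
Every step is crepant for $\Delta$, so $(X_i,\Delta_i)$ and $(X,\Delta)$ have the same lc places. By Lemma \ref{lem-monotone}, we have $\alpha_i(E)\neq\alpha_{i+1}(E)$ exactly when the center of $E$ on $X_i$ lies in $\Exc(\varphi_i)$. Thus $\alpha_i\neq\alpha_{i+1}$ exactly when $\Exc(\varphi_i)$ contains an lc center, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-degeneration}]
Choose $t>0$ so small that $(X,tD)$ is klt. Since $K_X\sim_{\mathbb Q,Y}0$, the given sequence of flops is a $(K_X+tD)$-minimal model program over $Y$. We apply Theorem \ref{thm-main} with $B=tD$ and $\Delta=\pi^*y$.
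\end{proof}

\begin{rem}
The proof of Theorem \ref{thm-a} shows where the method stops. Any flipping locus contains an lc center of some boundary defined locally on $X_i$. Such boundaries, however, vary with $i$, and we know of no finite set which contains the resulting divisors $E_i$. The single boundary $\Delta$ is what provides the finite set $\mathcal P$.
\end{rem}

\end{document}
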